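# New points on curves over extensions of fixed degree

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $K$ be a number field and $C/K$ a curve of genus $g\ge 2$ with Jacobian $J$. Curves are smooth, projective and geometrically irreducible. A point $P\in C(L)$ is *new* over $L$ if $K(P)=L$. We write $\mathfrak d_L$ for the relative discriminant of $L/K$ and $\Delta(L)$ for its norm, and we order extensions by $\Delta(L)$. Khawaja and Siksek [KS1] conjectured that, in each degree $n\ge2$, the curve has no new point over 100% of the extensions. The case $n=2$ is a theorem of Barcau and Ţurcaş [BT]. In higher degree we prove the following.

**Main Theorem.** 1) *Let $3\le n\le 6$ and $g\ge (n-1)^2$. Then $C$ has no new point over 100% of the extensions of $K$ of degree $n$. For $n=3$ this also holds in genus $2$ and $3$ if $J(K)$ is finite.*

2) *Let $n\ge3$ be arbitrary and $g\ge 6n^2$. There is a finite extension $K_0/K$ such that, for every finite $K'/K_0$, the curve has no new point over 100% of the degree $n$ extensions of $K'$ with Galois group $S_n$. If $n$ is prime, the same holds for 100% of all degree $n$ extensions of $K'$.*

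*Remarks.* i) Over $\mathbb Q$, the cubic case was proved in [KS1] for four modular curves, and for trigonal curves of genus at least $8$ when the discriminant has even degree and some Galois element fixes none of its roots. Mocanu and Ţurcaş [MT] studied covers of elliptic curves under a similar condition. In [KS2], primitive extensions of $\mathbb Q$ are treated for curves of genus $g>n^2-n+1$ with a degree $n$ map to $\mathbb P^1$ whose discriminant curve has large enough genus. That result assumes Malle's conjecture and the $abc$ conjecture, of which [KS2] reports recently announced proofs. We use neither conjecture, and we make no assumption on the maps from $C$.

ii) The conjecture is not proved here in full. Over all cubic extensions, the curves left open are those of genus $2$ or $3$ with $J(K)$ infinite. In particular the cubic case holds for every $X_0(N)/\mathbb Q$ of genus at least $2$ with $N\ne37,43$. Part 1) says nothing about sparse families, such as the cyclic cubic fields.

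Call an extension *primitive* if it has no proper intermediate field. Let $\mathcal P_n$ be the set of closed points of $C$ of degree $n$ with primitive residue field. For a morphism of curves $\phi:Y\to B$ and a point $t\in B(K)$ outside the branch locus, write $\phi^{-1}(t)=\operatorname{Spec}L_t$, and put
$$N_\phi(X)=\#\{t:\ \Delta(L_t)\le X\}.$$
The proof has two steps.

(1) All but finitely many points of $\mathcal P_n$ arise as fibres of finitely many covers $\phi_j:Y_j\to B_j$ with $g(Y_j)\ge g$ (Theorem 2.1 of §2).

The argument adapts those of Abramovich–Harris [AH] and Kadets–Vogt [KV]. See [KS3] for a related statement under a rank hypothesis.

(2) Each $N_{\phi_j}(X)$ is small (Theorem 3.1 of §3).

As in [KS1, KS2], we pass to the discriminant double cover. By [BT], few of its quadratic twists have nontrivial points, but one twist may account for many fields of degree $n$. We control this multiplicity by Smith's bound for ranks in twist families and the uniform Mordell bound. When the double cover has genus at most $1$, we use descent in the manner of Darmon–Granville [DG] and Bombieri–Granville–Pintz [BGP].

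### 1.1. Proof of the Main Theorem assuming (1) and (2)

Theorem 2.1 gives
$$\#\{P\in\mathcal P_n:\Delta(K(P))\le X\}\le O(1)+\sum_jN_{\phi_j}(X).\tag{1.1}$$

For part 2), work over $K'$ and take $h=2$ in Theorem 3.1. The right side of (1.1) is then $O(X^{1/2+\varepsilon})$. Extensions with group $S_n$ are primitive, and so are extensions of prime degree. By [EV, Theorem 1.1], $K'$ has $\gg X^{1/2+1/n^2}$ extensions of degree $n$ with group $S_n$ and $\Delta\le X$. This proves 2).

For part 1), note that $K$ has $\gg X$ extensions of degree $n$ with $\Delta\le X$. For $n\le5$ this is in [DW, BSW], and for $n=6$ one takes the quadratic extensions of a fixed cubic field. So we must show that only $o(X)$ of them carry a new point.

If $n=3$ and $J(K)$ is finite, this follows from Theorem 2.1 and part 3) of Theorem 3.1, since there are only $O(X^{1/2+\varepsilon})$ cyclic cubic extensions. If $g\ge(n-1)^2$, then (1.1) and part 1) of Theorem 3.1 give, for some $\delta>0$,
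$$\#\{P\in\mathcal P_n:\Delta(K(P))\le X\}\ll X(\log X)^{-\delta}.\tag{1.2}$$

It remains to treat imprimitive $L$, with $n=4$ or $6$. Such an $L$ has a subfield $F$ for which $[F:K]$ and $m=[L:F]$ both lie in $\{2,3\}$. We have $\Delta(L)=\Delta(F)^m\,\mathrm N\mathfrak d_{L/F}$. Let $E_F(H)$ count the degree $m$ extensions of $F$ with $\mathrm N\mathfrak d_{L/F}\le H$ over which $C_F$ has a new point. For fixed $F$ we have $E_F(H)=o(H)$. This is Theorem A of §3.2 if $m=2$, and it is (1.2) over $F$ if $m=3$.

We also need bounds uniform in $F$. Among the extensions with $\mathrm N\mathfrak d_{L/F}\le H$:

- the quadratic ones number $\ll\Delta(F)^\varepsilon|\mathrm{Cl}_F[2]|\,H$ [ALWW, §7];
- the non-Galois cubic ones number $\ll\Delta(F)^{1+\varepsilon}|\mathrm{Cl}_F[2]|^{2/3}H$ [LWW, Theorem 3.1 and Corollary 3.2];
- the cyclic cubic ones number $\ll|\mathrm{Cl}_F|\,H$, by class field theory.

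Since $|\mathrm{Cl}_F|\ll\Delta(F)^{1/2+\varepsilon}$, in every case $E_F(H)\ll\Delta(F)^{m-4/3}H$. The number of imprimitive $L$ in question, divided by $X$, is at most
$$\sum_F X^{-1}E_F\big(X/\Delta(F)^m\big).$$
Each term tends to $0$ and is $O(\Delta(F)^{-4/3})$. There are $O(H)$ fields $F$ with $\Delta(F)\le H$ [DW], so $\sum_F\Delta(F)^{-4/3}$ converges. The sum tends to $0$ by dominated convergence. ∎

*Remark.* The bound (1.2) holds for every $n\ge3$ and every $K$ when $g\ge(n-1)^2$. For these curves, the conjecture for $S_n$-extensions of $K$ itself therefore needs only the lower bound $\gg X$ predicted by Malle. For $n\le5$, part 1) remains true with finitely many local conditions imposed, because such families have $\gg X$ members [BSW].

## 2. Geometric methods

Fix $n\ge3$, and regard $\mathcal P_n$ as a set of $K$-points of the symmetric power $C^{(n)}$. Step (1) is the following statement.

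**Theorem 2.1.** *Assume that $g\ge(n-1)^2$, or that $n=3$ and $J(K)$ is finite.*

1) *There are finitely many degree $n$ morphisms $\phi_j:Y_j\to B_j$ of curves over $K$, with $g(Y_j)\ge g$, and an injection $P\mapsto(j,t)$ defined on all but finitely many $P\in\mathcal P_n$, such that $t\in B_j(K)$ is not a branch point and $L_t\cong K(P)$.*

2) *If $g>2n(n-1)+1$, there is a finite extension $K_0/K$ such that, over every finite $K'/K_0$, the $\phi_j$ in* 1) *can be chosen with all branch points $K'$-rational.*

*Notation.* We write $\sim$ for linear equivalence. Two properties of a point $P\in\mathcal P_n$ will be used repeatedly. The only effective $K$-rational divisors contained in $P$ are $0$ and $P$. The image of $P$ under a nonconstant $K$-morphism of curves has degree $1$ or $n$.

### 2.1. The primitive locus

**Proposition 2.2.** *Under the hypotheses of Theorem 2.1, the Zariski closure of $\mathcal P_n$ has dimension at most $1$.*

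*Proof.* If $n=3$ and $J(K)$ is finite, then $\mathcal P_3$ lies in finitely many complete linear systems of degree $3$. Each has dimension at most $1$, because $g\ge2$.

Now let $g\ge(n-1)^2$, and suppose the closure has a component $Z$ of dimension at least $2$. The set $\mathcal P_n\cap Z$ is dense in $Z$, so $Z$ is geometrically irreducible. Its image $A$ in $\operatorname{Pic}^n C$ has dense $K$-points. By Faltings' theorem on subvarieties of abelian varieties [F2], $A$ is a translate of an abelian subvariety $A_0\subset J$.

Suppose first that $A$ is a point, and take $P\in\mathcal P_n\cap Z$. The system $|P|$ has dimension at least $2$. It has no base point, since it contains two distinct closed points. Let $\psi:C\to C'$ be the associated map onto the normalization of its image. Then $P=\psi^*P'$ with $\deg P'\ge2$. As $P$ is a closed point, $P'=\psi(P)$, so $\deg P'=n$ and $\psi$ is birational. Hence $g\le(n-1)(n-2)/2$, a contradiction.

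Thus $\dim A\ge1$. Fix $P_1\in\mathcal P_n\cap Z$, and choose $P_2\in\mathcal P_n\cap Z$ so that:

(a) $P_2\not\sim P_1$;

(b) $P_2\ne\iota(P_1)$ for every automorphism $\iota$ of $C$;

(c) $(n-2)(P_1+P_2)$ is neither canonical nor a multiple of a $g^1_2$.

This is possible because the conditions exclude only finitely many classes in $A$. Put $E=P_1+P_2$, $r=\dim|E|$, and
$$Z_E=\{(D_1,D_2)\in Z\times Z:\ D_1+D_2\sim E\}.$$
Since $A$ is a coset, the first projection $Z_E\to Z$ is surjective. The sum map $Z_E\to|E|$ has finite fibres, so $r\ge\dim Z_E\ge2$.

*The system $|E|$ has no base point.* Otherwise its base divisor contains $P_1$ or $P_2$, say $P_1$. Take $P\in\mathcal P_n\cap Z$ with $P\ne P_1$ and $P\not\sim P_2$, and take $D\in Z$ with $P+D\sim E$. Then $D=P_1$, so $P\sim P_2$, which is false.

*The associated map is birational.* Let $\psi:C\to C'$ again be the map onto the normalized image, and write $E=\psi^*E'$, where $\deg E'\ge r\ge2$. Suppose $\deg\psi\ge2$. The divisor $Q=\psi^*\psi(P_1)$ is $K$-rational and satisfies $P_1\le Q\le E$, so $Q=P_1$ or $Q=E$.

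If $\psi(P_1)$ has degree $n$, then $\deg\psi=2$ and $Q=E$, contrary to (b). If $\psi(P_1)$ has degree $1$, then $Q\ne E$ because $\deg E'\ge2$. So $Q=P_1$, $\deg\psi=n$ and $\deg E'=2$. Then $C'$ is a conic and $P_1,P_2$ are fibres of $\psi$, contrary to (a).

*We have $r\ge3$.* If $r=2$, the map $Z_E\to|E|$ is surjective. Let $U\subset|E|$ be the open set of reduced divisors. The monodromy group of a general line section is $S_{2n}$ [ACGH, III.1], so
$$I=\{(H,D):\ H\in U,\ 0\le D\le H,\ \deg D=n\}$$
is an irreducible finite cover of $U$. Its closed subset defined by $D\in Z$ maps onto $U$, and is therefore all of $I$.

Two general points $x,y\in C$ lie on some $H\in U$. Choose $D\le H$ of degree $n$ containing $x$ but not $y$. Both $D$ and $D-x+y$ lie in $Z$, so $[x-y]\in A_0$. It follows that $A_0=J$. Then $g\le\dim Z\le n<(n-1)^2$, a contradiction.

Castelnuovo's inequality [ACGH, III.2] now gives, for $1\le j\le n-2$,
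$$h^0(jE)-h^0((j-1)E)\ge\min\{2n,\ j(r-1)+1\}\ge2j+1.$$
Hence $h^0((n-2)E)\ge(n-1)^2$, while $\deg (n-2)E=2(n-1)^2-2\le2g-2$. This is the case of equality in Clifford's theorem, which (c) excludes. ∎

### 2.2. The covers

We prove part 1) of Theorem 2.1. Let $Z$ be a one-dimensional component of the closure of $\mathcal P_n$. It is geometrically irreducible; let $B$ be its normalization. All but finitely many $P\in\mathcal P_n\cap Z$ lift to a unique $t\in B(K)$.

Pull back the universal divisor to obtain $\mathcal D\subset C\times B$, finite and flat of degree $n$ over $B$. Its fibre at such a $t$ is $\operatorname{Spec}K(P)$. This fibre is étale and consists of one point, so $\mathcal D$ is integral, and it is smooth at that point. Let $Y$ be the normalization of $\mathcal D$, and $\phi:Y\to B$ the projection. Then $L_t\cong K(P)$.

The field of constants $F$ of $Y$ embeds in every such $K(P)$. If $F\ne K$, primitivity gives $K(P)\cong F$ for infinitely many $P$. This is impossible, since $C(F)$ is finite [F1]. So $Y$ is geometrically irreducible. The projection $Y\to C$ is nonconstant, so $g(Y)\ge g$. Carrying this out for each $Z$ gives the $\phi_j$.

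### 2.3. Rationality of the branch points

We prove part 2). Over any $K'$, the curves $B$ just constructed have infinitely many rational points, and so have genus at most $1$. Thus $Y$, and with it $C$, has geometric gonality at most $2n$. If the gonality of $C$ is larger, no $\phi_j$ occurs and there is nothing to prove.

Otherwise, fix $\varphi:C\to\mathbb P^1$ of degree at most $2n$, defined over a finite extension $K_1$ of $K$, and let $K'\supset K_1$. Since $g-1>(n-1)\deg\varphi$, Vojta's theorem [V, Corollary 0.3] says that only finitely many points $P$ of degree at most $n$ over $K'$ satisfy $K'(\varphi(P))=K'(P)$. Hence all but finitely many primitive points of degree $n$ lie in
$$Z^*=\{D\in C^{(n)}:\ D\text{ is contained in a fibre of }\varphi\}.$$
This closed set has dimension at most $1$ and does not depend on $K'$. Each $Z$ of §2.2 is one of its geometric components, and is not contained in the locus of nonreduced divisors.

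Choose $K_0\supset K_1$ so that all such components are defined over $K_0$, along with the finitely many points of their normalizations that lie over nonreduced divisors. Every branch point of a $\phi_j$ is one of these points. ∎

## 3. Arithmetic methods

Let $\phi:Y\to B$ be a morphism of degree $n\ge3$ between curves over $K$. Step (2) is the following statement.

**Theorem 3.1.** 1) *If $g(Y)\ge(n-1)^2$, then $N_\phi(X)\ll X(\log X)^{-\delta}$ for some $\delta>0$.*

2) *If $h\ge1$ is an integer, $g(Y)\ge3hn^2$, and all branch points are $K$-rational, then $N_\phi(X)\ll X^{1/h+\varepsilon}$.*

3) *If $n\le5$ and $g(Y)\ge2$, then only $o(X)$ of the $S_n$-extensions with $\Delta\le X$ occur among the $L_t$.*

*Notation.* Let $\Sigma\subset B(\overline K)$ be the branch locus. For $b\in\Sigma$, let $\sigma_b\in S_n$ be the local monodromy and $e_b$ its order. The index $\operatorname{ind}\sigma$ is $n$ minus the number of cycles of $\sigma$. The letter $S$ denotes a sufficiently large finite set of primes of $K$, independent of $t$. Implied constants may depend on everything except $t$ and the size parameters $X$, $H$.

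### 3.1. Ramification in a fibre

Let $v$ be a valuation of $\overline K$ extending $\operatorname{ord}_{\mathfrak p}$, where $\mathfrak p\notin S$. A point $t\in B(K)\setminus\Sigma$ has the same reduction at $v$ as at most one $b\in\Sigma$. In that case we say that $t$ *meets $b$ with multiplicity* $k=v(u(t))$, where $u$ is a local equation for $b$ on a smooth model of $B$. We recall a standard fact (cf. [Be], [DG]).

**Lemma 3.2.** *If $t$ meets no branch point at $v$, inertia at $v$ acts trivially on $\phi^{-1}(t)$. If $t$ meets $b$ with multiplicity $k$, inertia acts through a cyclic group with a generator of the same cycle type as $\sigma_b^k$, and $\operatorname{ord}_{\mathfrak p}\mathfrak d_{L_t}=\operatorname{ind}\sigma_b^k$.*

*Proof.* Take $S$ to contain the primes dividing $n!$, and so large that $\phi$ extends to a finite map of smooth models, étale outside the closure of $\Sigma$. We may also suppose that the points of $\Sigma$ and of $\phi^{-1}(\Sigma)$ are defined over an extension unramified outside $S$, and have distinct reductions. The first assertion is then clear.

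For the second, let $R$ be the ring of integers of the completed maximal unramified extension of $K_{\mathfrak p}$. At a point over $b$ with ramification index $e$, the map of completed local rings is $R[[u]]\to R[[z]]$, with $u$ equal to a unit times $z^e$. The unit is an $e$-th power, so we may take $u=z^e$. A generator of tame inertia permutes the roots of $z^e=u(t)$ as the $k$-th power of an $e$-cycle. The last formula is the formula for a tame discriminant. ∎

The lemma holds for covers of any degree, and a single $S$ serves for finitely many covers.

### 3.2. The discriminant cover

We use three theorems about a curve $V/K$ of genus at least $2$, with Jacobian $J_V$.

**Theorem A** (Barcau–Ţurcaş [BT, Theorem 1.1]). *For some $\delta>0$, the quadratic extensions $L/K$ with $\Delta(L)\le X$ and $V(L)\ne V(K)$ number $O(X(\log X)^{-\delta})$.*

**Theorem B** (Dimitrov–Gao–Habegger [DGH, Theorem 1.1]). *For every finite $L/K$ we have $\#V(L)\le c^{1+\operatorname{rank}J_V(L)}$, where $c$ depends only on $g(V)$ and $[L:\mathbb Q]$.*

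**Theorem C** (Smith [Sm, Theorem 1.1], with $\ell=2$). *For every fixed $c>1$ we have $\sum_L c^{\operatorname{rank}J_V(L)}\ll X$, the sum running over quadratic $L/K$ with $\Delta(L)\le X$.*

The pairing of a uniform Mordell bound with rank estimates in a twist family also appears in [SW].

**Proposition 3.3.** *If $\pi:V\to B$ has degree $2$ and $g(V)\ge2$, then $N_\pi(X)\ll X(\log X)^{-\delta}$ for some $\delta>0$.*

*Proof.* Only finitely many fibres split, since $V(K)$ is finite. Every other fibre counted by $N_\pi(X)$ is a field in the set $\mathcal E$ counted by Theorem A, and a given $L$ arises from at most $\#V(L)$ points $t$. By Cauchy's inequality and Theorems A, B and C,
$$\Big(\sum_{L\in\mathcal E}\#V(L)\Big)^2\le\#\mathcal E\sum_{\substack{[L:K]=2\\ \Delta(L)\le X}}c^{2+2\operatorname{rank}J_V(L)}\ll X^2(\log X)^{-\delta}.\qquad∎$$

**Corollary 3.4.** *Let $s$ be the number of $b\in\Sigma$ for which $\sigma_b$ is an odd permutation. If $2g(B)-2+s/2>0$, then $N_\phi(X)\ll X(\log X)^{-\delta}$ for some $\delta>0$. Here $Y$ need not be connected.*

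*Proof.* If $s=0$, then $g(B)\ge2$ and $B(K)$ is finite. Otherwise, let $\pi:V\to B$ be the double cover obtained by adjoining the square root of the discriminant of $\phi$. It is branched exactly at those $s$ points. So $V$ is geometrically irreducible, and $g(V)\ge2$ by Riemann–Hurwitz.

The fibre of $\pi$ at $t\notin\Sigma$ is the discriminant algebra of $L_t$. An odd prime ramified in this algebra divides its discriminant exactly once, and it ramifies in $L_t$. The contribution of the even primes is bounded. Thus $N_\phi(X)\le N_\pi(c'X)$ for a constant $c'$, and Proposition 3.3 applies. ∎

### 3.3. Descent at the branch points

Let $\ell$ be a prime. Call a subset $\Sigma'\subset\Sigma$ *$\ell$-hyperbolic* if
$$2g(B)-2+(1-1/\ell)\,\#\Sigma'>0.$$
Let $T(t,\Sigma')$ be the set of primes $\mathfrak p\notin S$ above which $t$ meets some point of $\Sigma'$ with multiplicity prime to $\ell$.

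**Proposition 3.5.** *If $\Sigma'$ is $\ell$-hyperbolic, there are $O(H^{1+\varepsilon})$ points $t\in B(K)\setminus\Sigma$ with $\prod_{\mathfrak p\in T(t,\Sigma')}\mathrm N\mathfrak p\le H$.*

*Proof.* We may assume $g(B)\le1$. We first construct, over $\overline K$, a Galois cover $W\to B$ whose group $G$ is an $\ell$-group. It will be ramified with index $\ell$ over each point of $\Sigma'$, and nowhere else.

If $g(B)=0$, take the maximal abelian cover of exponent $\ell$ unramified outside $\Sigma'$. If $g(B)=1$, first pull back by multiplication by $\ell$, and then do the same with the preimage of $\Sigma'$. In either case the set used has at least two points, so each of them ramifies. By Riemann–Hurwitz, $g(W)\ge2$.

Choose a number field $K_1\supset K$ over which $W$, the action of $G$, and the points of $J_W[\ell]$ are defined. It contains $\mu_\ell$. Include in $S$ the primes above $\ell$, those ramified in $K_1$, and those of bad reduction.

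Fix a finite set $T$ of primes. Let $\Gamma$ be the Galois group of the maximal pro-$\ell$ extension of $K_1$ unramified outside $S\cup T$ and infinity. By Kummer theory, $\Gamma$ is generated by $d\ll1+\#T$ elements.

Suppose $T(t,\Sigma')=T$, and let $w\in W$ lie over $t$. By Lemma 3.2, the field $M=K_1(w)$ is cut out by a homomorphism $\Gamma\to G$. So there are at most $|G|^d$ possibilities for $M$. For each of them, the corresponding subgroup $\Gamma_M\subset\Gamma$ has at most $d|G|$ generators. The Kummer map embeds $J_W(M)/\ell J_W(M)$ in $\operatorname{Hom}(\Gamma_M,J_W[\ell])$, so
$$\operatorname{rank}J_W(M)\ll1+\#T.$$

By Theorem B, at most $c_1^{1+\#T}$ points $t$ have $T(t,\Sigma')=T$, for some constant $c_1$. Summing over all $T$ with $\prod_{\mathfrak p\in T}\mathrm N\mathfrak p\le H$ gives $O(H^{1+\varepsilon})$. ∎

Let $\Sigma_\ell$ be the set of $b\in\Sigma$ for which $\langle\sigma_b\rangle$ contains an element of order $\ell$ that is not a transposition.

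**Corollary 3.6.** *If some $\Sigma_\ell$ is $\ell$-hyperbolic, then $N_\phi(X)\ll X^{1/2+\varepsilon}$.*

*Proof.* If $b\in\Sigma_\ell$ and $\ell\nmid k$, then $\langle\sigma_b^k\rangle$ still contains that element of order $\ell$. So $\operatorname{ind}\sigma_b^k\ge2$. By Lemma 3.2, $\mathfrak p^2\mid\mathfrak d_{L_t}$ for every $\mathfrak p\in T(t,\Sigma_\ell)$. Apply Proposition 3.5 with $H=X^{1/2}$. ∎

### 3.4. Proof of parts 1) and 2) of Theorem 3.1

By [F1], we may assume $g(B)\le1$.

Each $\sigma_b$ is a transposition, or else $b$ lies in some $\Sigma_\ell$. This is clear when $e_b$ has an odd prime factor. When $e_b$ is a power of $2$, the involution in $\langle\sigma_b\rangle$ is either $\sigma_b$ itself or a square, and a square is an even permutation.

For 1), it suffices to show that Corollary 3.4 or Corollary 3.6 applies. If $g(B)=1$, then $\Sigma$ is nonempty, and any one branch point is enough. Let $g(B)=0$, and suppose that neither corollary applies. Then at most four of the $\sigma_b$ are transpositions, and
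$$\#\Sigma_2\le4,\qquad\#\Sigma_3\le3,\qquad\#\Sigma_\ell\le2\quad(\ell\ge5).$$
Adding up the largest possible indices gives these bounds:

| $n$ | upper bound for $\sum_b\operatorname{ind}\sigma_b$ | $2n(n-1)$ |
|---|---|---|
| $3$ | $4+3\cdot2=10$ | $12$ |
| $4$ | $4+4\cdot3+3\cdot2=22$ | $24$ |
| $5$ | $4+4\cdot3+3\cdot3+2\cdot4=33$ | $40$ |

For $n\ge6$ there are at most $n-5$ primes in $[5,n]$, so the sum is at most $4+(n-1)(2n-3)$. In every case it is less than $2n(n-1)$. But Riemann–Hurwitz gives
$$\sum_b\operatorname{ind}\sigma_b=2g(Y)+2n-2\ge2n(n-1).$$
This contradiction proves 1).

For 2), Riemann–Hurwitz gives $\#\Sigma\ge(2g(Y)-2)/(n-1)$. There are at most $n-1$ primes up to $n$. So some prime $\ell$ divides $e_b$ for at least $(2g(Y)-2)/(n-1)^2\ge5h$ branch points. Choose among these $h$ disjoint sets $\Sigma^1,\dots,\Sigma^h$ of five points each. All of them are $\ell$-hyperbolic.

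Since $t$ and the branch points are $K$-rational, the branch point met at $v$ depends only on the prime $\mathfrak p$ below $v$. Hence the sets $T(t,\Sigma^i)$ are disjoint. By Lemma 3.2, all their primes divide $\mathfrak d_{L_t}$. If $\Delta(L_t)\le X$, one of these sets therefore has product of norms at most $X^{1/h}$. Proposition 3.5 now gives 2). This pigeonhole step is the one used in [BGP]. ∎

### 3.5. Proof of part 3) of Theorem 3.1

By [BSW, Theorems 1 and 2], the number of $S_n$-extensions with $\Delta\le X$ is asymptotic to a positive multiple of $X$. Moreover, if $S_0$ is a finite set of primes containing the even ones, the extensions whose discriminant is squarefree outside $S_0$ have relative density
$$\prod_{\mathfrak p\notin S_0}\big(1-O(\mathrm N\mathfrak p^{-2})\big).$$
This tends to $1$ as $S_0$ grows. So fix $S_0$, and let $\mathcal T$ be the set of $t$ for which $\mathfrak d_{L_t}$ is squarefree outside $S_0$. It is enough to show that $o(X)$ points of $\mathcal T$ have $\Delta(L_t)\le X$. We may suppose that $\mathcal T$ is nonempty.

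The integers $k$ for which $\sigma_b^k$ is trivial or a transposition form a subgroup $m_b\mathbb Z$, with $e_b=m_b$ or $e_b=2m_b$. By Lemma 3.2, outside a fixed finite set of primes, a point of $\mathcal T$ meets $b$ only with multiplicity divisible by $m_b$.

There is a Galois cover of $B_{\overline K}$ ramified with index exactly $m_b$ over each $b\in\Sigma$, and nowhere else, with two exceptions [Se, §6.4]. In both exceptions $g(B)=0$. Either exactly one $m_b$ exceeds $1$, or exactly two do and they are unequal.

In the exceptional cases, Riemann–Hurwitz shows that the number of transpositions among the $\sigma_b$ is at least
$$2g(Y)+2n-2-2(n-1)\ge4.$$
Equality would require two $n$-cycles, and these have the same $m_b$. So there are at least five transpositions, and Corollary 3.4 applies.

In the remaining cases, take the compositum of all such covers of one fixed degree. It is a finite Galois cover with the same ramification indices. It is stable under $\operatorname{Gal}(\overline K/K)$, because $m_b$ is constant on Galois orbits. Since $B\setminus\Sigma$ has a $K$-point, this cover has a model $W\to B$ over $K$. Over $B\setminus\Sigma$ it is a torsor under a finite étale $K$-group scheme $G$.

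By Lemma 3.2, the fibres of $W$ over $\mathcal T$ are unramified outside a fixed finite set. By Hermite's theorem they represent finitely many classes in $H^1(K,G)$. Twisting $W$ by these classes gives finitely many covers $W_i\to B$, each geometrically isomorphic to $W$, such that every $t\in\mathcal T$ lifts to some $W_i(K)$.

Let $\phi_i$ be the normalized pullback of $\phi$ to $W_i$. Its fibre at a rational point above $t$ is $\operatorname{Spec}L_t$. Its local monodromy above $b$ is $\sigma_b^{m_b}$, which is odd exactly when $e_b=2m_b$. If $s_i$ is the number of points with odd monodromy, then
$$2g(W_i)-2+\frac{s_i}2=|G|\Big(2g(B)-2+\sum_b\Big(1-\frac1{e_b}\Big)\Big)\ge\frac{|G|}{n}\big(2g(Y)-2\big)>0.$$
Here we used Riemann–Hurwitz and the inequality $\operatorname{ind}\sigma_b\le n(1-1/e_b)$. Corollary 3.4 gives $N_{\phi_i}(X)=o(X)$ for each $i$, which completes the proof. ∎
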